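\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}
\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\newtheorem*{claim*}{Claim}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\leg}[1]{\left(\frac{#1}{p}\right)}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Dehn}{Dehn}
\DeclareMathOperator{\Res}{Res}

\title{The Dehn invariant and the quantum Pick conjecture for rational polytopes}
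\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
M.~M.~Bardavid and R.~Lawrence recently conjectured a quantum analogue of Pick's theorem. It says that a quadratic sum over the $p$-th dilate of a rational polytope is, modulo the $p$-th cyclotomic polynomial, a polynomial in the Gauss sum whose coefficients are power series almost independent of the prime $p$. They proved this in dimensions one and two.
In this paper, we show that the conjecture is false in every dimension $n\geq 3$, and that the Dehn invariant is an obstruction. In dimension three it is the only one: the decomposition exists if and only if the polytope is scissors congruent to a cube.
We also give a formula for the sum in terms of faces, valid in every dimension, and obtain the conjectured decomposition for all rational zonotopes.
\end{abstract}

\section{Introduction}
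Let $P\subset\R^n$ be an $n$-dimensional polytope with rational vertices.
Let $f(x)=Q(x-x_0)+f_0$, where $Q$ is a positive definite rational quadratic form, $x_0\in\Q^n$ and $f_0\in\Q$.
Let $q=1+h$ with $h$ a formal variable. For an odd prime $p$, we consider the series
\[
S_p=\sum_{z\in pP\cap\Z^n}q^{f(z)},\qquad \G_p=\sum_{a=0}^{p-1}q^{a^2}
\]
modulo the cyclotomic polynomial $\Phi_p(q)$.
For example, $P=[0,\frac12]$ and $f=x^2$ give $S_p\equiv\frac12+\frac12\G_p$.
Quadratic sums of this kind occur in the quantum invariants of Seifert manifolds (cf.~\cite{LZ}), and the passage from congruences at all primes to a single power series goes back to Ohtsuki~\cite{Oh}. A variant with solid angle weights was studied in~\cite{MRZ}.

In~\cite[Conjecture 1]{BL}, Bardavid and Lawrence predicted the following.
\begin{enumerate}[(1)]
\item $S_p\in\Z_{(p)}[[h]]$ for all large $p$.
\item There is a unique \emph{$\G$-decomposition} $S_p\equiv\sum_{r=0}^nB_p^{(r)}\G_p^r \pmod{\Phi_p(q)}$ for large $p$, in which the $p$-integral series $B_p^{(r)}$ depend only on $p$ modulo a fixed integer.
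\item $B_p^{(n)}=\leg{\Delta}q^{f_0}\vol(P)$, where $\Delta$ is the determinant of $Q$.
\item $B^{(r)}_p$ is a sum of local contributions of faces of $P$.
\end{enumerate}
Part (1) is elementary. In view of (3), the faces attached to $\G_p^r$ in (4) are taken to be those of dimension $r$. A fifth part concerns modular properties of the series in (2). Parts (1)--(4) are proved in~\cite{BL} for $n=1,2$.

We regard $\R^n$ as a Euclidean space by means of $Q$. For a face $F$ of dimension $n-2$, let $|F|$ be its Euclidean volume and $\theta_F$ the dihedral angle of $P$ along $F$. The Dehn invariant is
\[
\Dehn(P)=\sum_{\dim F=n-2}|F|\otimes\theta_F\in\R\otimes_\Q(\R/\pi\Q).
\]
It vanishes for every polygon. By the theorems of Dehn~\cite{De} and Sydler~\cite{Sy}, a three-dimensional polytope is scissors congruent to a cube if and only if $\Dehn(P)=0$.

We answer the conjecture negatively as follows. In any dimension, $S_p$ has no $\G$-decomposition unless $\Dehn(P)=0$. In dimension three, $\Dehn(P)=0$ implies (1)--(4). In particular, the sum of $q^{x^2+y^2+z^2}$ over $x,y,z\geq0$, $x+y+z\leq p$ is a counterexample.
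The reason is that each face $F$ of codimension two contributes a series whose coefficients detect the $p$-adic logarithm of $e^{2i\theta_F}$. The total contribution is $p$-integral only when these logarithms cancel.

In \S\ref{sec:dec}, we translate (2) into a statement about values at roots of unity.
In \S\ref{sec:back}, we adapt the construction of Berline and Vergne~\cite{BV} to attach a series and a cyclotomic number to each cone.
The results are formulated in \S\ref{sec:main}.
In \S\ref{sec:face}, we express $S_p$ as a sum over faces.
In \S\ref{sec:shift}, we show that the powers of the Gauss sum stay linearly independent when the numbers attached to cones are allowed as coefficients.
In \S\ref{sec:plane}, we relate the series of a plane cone to its angle.
The proofs are completed in \S\ref{sec:I} and \S\ref{sec:II}, and \S\ref{sec:further} treats zonotopes.

\begin{rem}
For $n\geq4$, we obtain a necessary condition and a sufficient condition for (2), but we do not determine all the polytopes for which it holds. We do not discuss the fifth part of the conjecture, which presupposes (2).
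\end{rem}

\textbf{Notation.}
Put $\N=\{0,1,2,\dots\}$, $t=\log(1+h)$ and $q^a=e^{at}$.
We regard $\overline\Q$ as a subfield of $\mathbb C$ and embed it in each $\overline{\Q_p}$.
Let $\zeta=\zeta_p$ be a primitive $p$-th root of unity. For $A\in\Z_p[[h]]$, we write $A(\zeta)$ for its value at $h=\zeta-1$. Put $g=g_p=\G_p(\zeta)$, so that $g^2=\pm p$.
For $\kappa\in\Z_p^\times$, let $\sigma_\kappa$ denote both the automorphism $q\mapsto q^\kappa$ of $\Q_p[[h]]$ and the automorphism $\zeta\mapsto\zeta^\kappa$ of $\Q_p(\zeta)$. It preserves $\Z_p[[h]]$ and commutes with evaluation. We put $\sigma=\sigma_4$, and note that $\sigma g=g$.
Gram matrices are taken for the bilinear form with $\langle x,x\rangle=Q(x)$, and $\det\Lambda$ is the Gram determinant of a basis of a lattice $\Lambda$.

\section{\texorpdfstring{$\G$}{G}-decompositions}
\label{sec:dec}

\begin{defi}[{\cite[\S3]{BL}}]
A family $(B_p)$ of elements of $\Q[[h]]$, indexed by the large primes, is \emph{admissible} if, for large $p$, the series $B_p$ lies in $\Z_{(p)}[[h]]$ and depends only on $p$ modulo a fixed integer. (In~\cite{BL}, this is called a squak almost independent of the prime.)
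A \emph{$\G$-decomposition} of $(S_p)$ is a finite list of admissible families $B^{(0)},\dots,B^{(s)}$ such that, for large $p$,
\begin{equation}
\label{eq:dec}
S_p-\sum_{r=0}^sB_p^{(r)}\G_p^r\in\Phi_p(q)\,\Z_{(p)}[[h]].
\end{equation}
\end{defi}

We have $\Z_p[[h]]/\Phi_p(q)=\Z_p[\zeta]$, and $\Phi_p(q)$ is invertible in $\Q[[h]]$. Hence~\eqref{eq:dec} is equivalent to $S_p(\zeta)=\sum_rB_p^{(r)}(\zeta)g^r$.

Let $\cP$ be an infinite set of odd primes. Let $\cR$ be the ring of series in $\Q[[h]]$ which are $p$-integral for almost all $p\in\cP$, and let $\cF\subset\Q((h))$ be its fraction field. Put
\[
\cA=\prod_{p\in\cP}\Q_p(\zeta_p)\Big/\bigoplus_{p\in\cP}\Q_p(\zeta_p).
\]
Evaluation gives a $\sigma$-equivariant homomorphism $\cR\to\cA$, and $g=(g_p)$ is an element of $\cA$. The first part of the next lemma contains the uniqueness in (2) (cf.~\cite[\S3]{BL}).

\begin{lemm}
\label{lem:A}
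(i) Evaluation extends to an embedding $\cF\to\cA$, and the powers of $g$ are linearly independent over $\cF$.\quad
(ii) If $x\in\cA$ and $2^d\sigma x=x$ for some $d\geq1$, then $x=0$.
\end{lemm}

\begin{proof}
If $A\in\cR$ has order $j<\infty$ at $h=0$, then $A(\zeta)$ is a unit times $(\zeta-1)^j$ for large $p\in\cP$. So $A$ is invertible in $\cA$. Since $g$ is a unit times $(\zeta-1)^{(p-1)/2}$, the nonzero terms of a finite sum $\sum_rA_r(\zeta)g^r$ with $A_r\in\cR$ have distinct valuations for large $p$. This proves (i). Part (ii) holds because $\sigma$ has finite order on each $\Q_p(\zeta_p)$.
\end{proof}

\section{Background}
\label{sec:back}
Let $V$ be a finite-dimensional $\Q$-vector space with a positive definite form $Q$, and let $\xi$ be a variable in the dual space. We work with formal power series in $\xi$ over $\overline\Q$, divided by products of linear forms $\xi(v)$ with $0\neq v\in V$. A \emph{polar term} is an expression
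\[
\frac{T(\xi|_{E^\perp})}{\xi(v_1)\cdots\xi(v_k)}\qquad(k\geq1),
\]
where $v_1,\dots,v_k$ is a basis of a subspace $E\subset V$ and $T$ is a power series. If $R$ is a power series plus a finite sum of polar terms, we call that power series the \emph{regular part} $R_+$. This is a special case of the decomposition used by Guo, Paycha and Zhang~\cite{GPZ}. We include a proof of what we need.

\begin{lemm}
\label{lem:reg}
The regular part is unique, and hence linear in $R$. It exists for every power series divided by $\xi(v_1)\cdots\xi(v_k)$ with $v_1,\dots,v_k$ linearly independent.
\end{lemm}

\begin{proof}
Every power series can be written as $T(\xi|_{E^\perp})+\sum_i\xi(v_i)T_i(\xi)$, so existence follows by induction on $k$.

Suppose that a finite sum of polar terms is a power series. Taking homogeneous components, we may assume that the numerators and the sum are polynomials. Changing signs, we may assume that all the $v_i$ lie in one open half-space. Each polar term is then the Laplace transform of a distribution, obtained from Lebesgue measure on a cone in $E_\R$ by differentiating in directions orthogonal to $E$. The sum of these distributions is supported at $0$.

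Take $E$ of maximal dimension among those which occur. The terms belonging to $E$ add up to $\sum_\beta\rho_\beta\otimes\partial^\beta\delta_0$, with step functions $\rho_\beta$ on $E_\R$ and $\delta_0$ the Dirac mass of $E_\R^\perp$. Almost every point of $E_\R$ is nonzero and lies in none of the other subspaces. So all $\rho_\beta$ vanish almost everywhere, and these terms cancel. Repeating the argument shows that the whole sum is zero.
\end{proof}

A \emph{lattice cone} is a set $X=(z+\Lambda)\cap(s+C)$, given together with points $z,s\in V$, a lattice $\Lambda$ of full rank, and a pointed rational polyhedral cone $C$ of full dimension. For a face $A$ of $C$, let $\pi_A$ be the orthogonal projection onto $A^\perp$, and let $X_A=\pi_A(z+\Lambda)\cap\pi_A(s+C)$. This is a lattice cone in $A^\perp$. Put
\[
L(X)=\sum_{x\in X}e^{\xi(x)},\qquad I(A)=\int_Ae^{\xi(x)}\,dx,
\]
continued meromorphically, with the measure normalized by the lattice $\Lambda\cap\R A$. We use the following known facts (see~\cite{BV}; (c) is Brion's theorem~\cite{Bri}).
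\begin{enumerate}[(a)]
\item If $e$ runs through the primitive generators of the edges of $C$, then $L(X)\prod_e\xi(e)$ and $I(A)\prod_{e\in A}\xi(e)$ are holomorphic at $0$.
\item On the hyperplane $\xi(e)=0$, we have $\xi(e)L(X)=-L(X_e)$, and $\xi(e)I(A)=-I(\pi_eA)$ if $e\in A$.
\item The sum of $e^{\xi(x)}$ over the lattice points of a rational polytope equals the sum of the corresponding functions for the tangent cones at its vertices. The same holds for integrals.
\end{enumerate}

The next lemma and its proof are those of Berline and Vergne, except that we expand at the origin of $V$ instead of at the apex $s$.

\begin{lemm}
\label{lem:BV}
The regular part of $L(X)$ exists, and $L(X)=\sum_AL(X_A)_+\,I(A)$, where $A$ runs through all faces of $C$.
\end{lemm}

\begin{proof}
We use induction on $\dim V$, the case $V=0$ being trivial. Put $R=L(X)-\sum_{A\neq0}L(X_A)_+I(A)$. By (a), $R\prod_e\xi(e)$ is a power series. By (b), the restriction of $\xi(e)R$ to $\xi(e)=0$ is
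\[
-L(X_e)+\sum_{A\ni e}L(X_A)_+I(\pi_eA),
\]
which vanishes by induction. The forms $\xi(e)$ are pairwise non-proportional, so $R$ is a power series. A triangulation of $A\neq0$ writes $L(X_A)_+I(A)$ as a sum of polar terms. Hence $R=L(X)_+$.
\end{proof}

A \emph{simple cone} is a set $z+\N v_1+\dots+\N v_d\subset V$ with $v_1,\dots,v_d$ linearly independent and $0\leq d\leq\dim V$. By triangulation, every lattice cone is a finite disjoint union of simple cones. For a power series $R(\xi)$, let $R(\partial)$ be the operator in which $\xi(v)$ acts as the derivative along $v$.

\begin{defi}
Let $X$ be a simple cone or a lattice cone. We put
\[
W(X)=L(X)_+(\partial)\,e^{tQ(x)}\big|_{x=0}\in\Q[[h]].
\]
If $\langle\,,\rangle$ is $p$-integral on $X$, the weight $\zeta^{Q(x)}$ is periodic, and we put
\[
L_p(X)=\sum_{x\in X}\zeta^{Q(x)}e^{\xi(x)},\qquad W_p(X)=L_p(X)_+\big|_{\xi=0}\in\Q(\zeta).
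\]
We write $\bW(X)=(W(X),W_p(X))$. A series $A\in\Z_p[[h]]$ acts on such pairs as multiplication by $(A,A(\zeta))$.
\end{defi}

By Lemma~\ref{lem:reg}, $\bW$ has the following properties.
\begin{enumerate}[(W1)]
\item It is additive for disjoint unions and invariant under linear isometries.
\item If $X$ lies in a subspace $E$, then $\bW(X)$ can be computed in $E$, and $\bW(y+X)=q^{Q(y)}\bW(X)$ for $y\perp E$. Indeed, a polar term of $E$ multiplied by $e^{\xi(y)}$ is a polar term of $V$.
\item Multiplying $Q$ by a positive $\kappa\in\Z_{(p)}^\times$ replaces $\bW$ by $\sigma_\kappa\bW$, since it does not change orthogonality. In particular, $\bW(2X)=\sigma\bW(X)$.
\item Replacing $\N v_1$ by $-v_1-\N v_1$ in a simple cone changes the sign of $\bW$. This follows from $1/(1-e^u)=-e^{-u}/(1-e^{-u})$, applied to each residue class modulo $p$.
\end{enumerate}
By (W1) and (W4), we have
\begin{equation}
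\label{eq:half}
\bW(\{0\})=(1,1),\qquad\bW(\N v)=(\tfrac12,\tfrac12).
\end{equation}

\section{Main theorems}
\label{sec:main}
For a face $F$ of $P$, let $\Lambda_F$ be the lattice of integer vectors parallel to $F$. Put $\Delta_F=\det\Lambda_F$, and let $\vol(F)$ be the volume normalized by $\Lambda_F$, so that $|F|=\vol(F)\sqrt{\Delta_F}$. For a vertex, these numbers are $1$. Let $\pi_F$ be the orthogonal projection onto $\Lambda_F^\perp$. For a vertex $v$ of $F$ and an integer $k$, we define the lattice cone
\[
X_{F,k}=\Big(\pi_F(\Z^n-kv)\cap\R_{\geq0}\,\pi_F(P-v)\Big)-\pi_F(x_0).
\]
It does not depend on $v$. It depends on $k$ only modulo a common denominator $D$ of the vertices of $P$. For large $p$, put
\begin{align*}
Z_p^{(r)}&=q^{f_0}\sum_{\dim F=r}\leg{\Delta_F}\vol(F)\,W(X_{F,p})\in\Q[[h]],\\
T_p^{(r)}&=\zeta^{f_0}\sum_{\dim F=r}\leg{\Delta_F}\vol(F)\,W_p(X_{F,p})\in\Q(\zeta).
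\end{align*}
By quadratic reciprocity, there is a multiple $N$ of $D$ such that the Legendre symbols, the cones $X_{F,p}$ and the series $Z_p^{(r)}$ depend only on $p$ modulo $N$. So the admissibility of $Z^{(r)}$ is a question of integrality.

\begin{theo}
\label{Main1}
In every dimension, the following hold.
\begin{enumerate}[(i)]
\item For large $p$, we have $S_p(\zeta)=\sum_{r=0}^nT_p^{(r)}g^r$.
\item The families $Z^{(0)}$, $Z^{(n-1)}$ and $Z^{(n)}$ are admissible, and $Z_p^{(n)}=\leg{\Delta}q^{f_0}\vol(P)$.
\item If $Z^{(r)}$ is admissible, then $Z_p^{(r)}(\zeta)=T_p^{(r)}$ for large $p$. If all $Z^{(r)}$ are admissible, then (1)--(4) hold with $B^{(r)}=Z^{(r)}$.
\item Any $\G$-decomposition of $(S_p)$ satisfies $B_p^{(r)}(\zeta)=T_p^{(r)}$ for all $r$ and large $p$.
\end{enumerate}
\end{theo}

\begin{theo}
\label{Main2}
Let $n\geq2$.
\begin{enumerate}[(i)]
\item If $\Dehn(P)=0$, then $Z^{(n-2)}$ is admissible.
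\item If $\Dehn(P)\neq0$, then for every large $p$ the coefficients of $Z_p^{(n-2)}$ are $p$-adically unbounded.
\item If $\Dehn(P)\neq0$, then $(S_p)$ has no $\G$-decomposition. More precisely, for any $B_0,\dots,B_s\in\Q[[h]]$, there are only finitely many $p$ such that all $B_r$ are $p$-integral and $S_p\equiv\sum_rB_r\G_p^r\pmod{\Phi_p(q)}$.
\end{enumerate}
\end{theo}

For $n\leq2$, Theorem~\ref{Main1} recovers the result of~\cite{BL}. For $n=3$, the only index not covered by Theorem~\ref{Main1}~(ii) is $r=n-2$. The two theorems and the Dehn--Sydler theorem therefore give the following.

\begin{cor}
\label{cor:3}
For $n=3$, the following are equivalent: $(S_p)$ has a $\G$-decomposition; (1)--(4) hold; $\Dehn(P)=0$; $P$ is scissors congruent to a cube for the metric $Q$.
\end{cor}

\begin{cor}
Part (2) of the conjecture is false for every $n\geq3$. It fails for the simplex $P=\{x_i\geq0,\ \sum x_i\leq1\}$ with $f=\sum_{i\leq j}x_ix_j$. For $n=3$, it also fails for the same simplex with $f=x_1^2+x_2^2+x_3^2$.
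\end{cor}

\begin{proof}
In the first case, $P$ is regular, with dihedral angle $\theta=\arccos(1/n)$. Since $2\cos\theta$ is not an algebraic integer, $\theta\notin\pi\Q$. In the second case, $\Dehn(P)=3\sqrt2\otimes\theta$ with $2\cos2\theta=-\frac23$, and the same argument applies.
\end{proof}

\begin{rem}
In the last example, the formula of Theorem~\ref{Main1}~(i) for $p=5$ reads
\[
7+3\zeta+\zeta^3=1+\frac{-11+3\zeta-3\zeta^2-24\zeta^3}{15}\,g+\frac12\,g^2+\frac16\,g^3 .
\]
The contribution $T_5^{(1)}$ of the edges is not $5$-integral.
\end{rem}

Since $q^{f_0}$ is a unit of $\Z_{(p)}[[h]]$ for large $p$, we assume $f_0=0$ in all the proofs below.

\section{Decomposition along the faces}
\label{sec:face}

\begin{prop}
\label{prop:face}
For large $p$, we have $S_p(\zeta)=\sum_rT_p^{(r)}g^r$.
\end{prop}

\begin{proof}
Let $v$ be a vertex of $P$. The lattice points in the tangent cone of $pP$ at $pv$ are the points $z=x+pv+x_0$ with $x\in X_{v,p}$. For large $p$, we have $f(z)=Q(x+pv)\equiv Q(x)\pmod p$. Applying Brion's theorem to each coset of $p\Z^n$, we obtain
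\begin{equation}
\label{eq:brion}
\sum_{z\in pP\cap\Z^n}\zeta^{f(z)}e^{\xi(z-x_0)}=\sum_ve^{p\xi(v)}L_p(X_{v,p}).
\end{equation}

We apply Lemma~\ref{lem:BV} to the part of $X_{v,p}$ in each coset $c+p\Z^n$. The faces of the cone are the $A_{F,v}=\R_{\geq0}(F-v)$ with $F\ni v$. Let $r=\dim F$. Normalizing the measure by $p\Z^n$ instead of $\Z^n$ multiplies $I(A_{F,v})$ by $p^{-r}$.
The cosets with the same image as $c+p\Z^n$ under $\pi_F$ are represented by $c+\lambda$ with $\lambda\in\Lambda_F/p\Lambda_F$. For large $p$, we have $c-\pi_Fc\in\Lambda_F\otimes\Z_{(p)}$. Hence the sum of their weights is
\[
\zeta^{Q(\pi_Fc)}\sum_{\lambda\in\Lambda_F/p\Lambda_F}\zeta^{Q(\lambda+c-\pi_Fc)}=\zeta^{Q(\pi_Fc)}\leg{\Delta_F}g^r,
\]
as one sees by diagonalizing $Q$ on $\Lambda_F/p\Lambda_F$. Therefore
\[
L_p(X_{v,p})=\sum_{F\ni v}\leg{\Delta_F}\left(\frac gp\right)^{\dim F}L_p(X_{F,p})_+\,I(A_{F,v}),
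\]
where $g/p$ is an ordinary quotient. We substitute this into~\eqref{eq:brion}. By Brion's theorem for integrals, $\sum_{v\in F}e^{p\xi(v)}I(A_{F,v})=\int_{pF}e^{\xi(x)}dx$. Its value at $\xi=0$ is $p^{\dim F}\vol(F)$, so setting $\xi=0$ gives the formula.
\end{proof}

\begin{prop}
\label{prop:vertex}
For every integer $i$ and all large $p$, we have $\sum_vW(X_{v,i})\in\Z_{(p)}[[h]]$, where $v$ runs through the vertices of $P$.
\end{prop}

\begin{proof}
For positive $k\equiv i\pmod D$, the same computation without weights gives
\[
\sum_{z\in kP\cap\Z^n}e^{\xi(z-x_0)}=\sum_FL(X_{F,i})_+\int_{kF}e^{\xi(x)}\,dx.
\]
We apply both sides, as differential operators, to $e^{tQ}$ at $0$. It follows that the coefficient of $h^j$ in $\sum_{z\in kP\cap\Z^n}q^{f(z)}$ is a polynomial $E_j(k)$. Faces of positive dimension contribute multiples of $k$, so $\sum_jE_j(0)h^j=\sum_vW(X_{v,i})$.

Suppose that $p\nmid D$ and that $f$ has $p$-integral coefficients. Then $E_j(k)\in\Z_p$ for all positive $k\equiv i\pmod D$. These $k$ are dense in $\Z_p$, so $E_j(0)\in\Z_p$.
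\end{proof}

\section{Translation and dilation of cones}
\label{sec:shift}
Let $v_1,\dots,v_d$ be linearly independent. We call an odd prime $p$ \emph{good} for them if their Gram matrix is $p$-integral and all its principal minors are $p$-adic units. For $z\in\Q^d$ and $J\subset[d]=\{1,\dots,d\}$, put
\[
Y(z)=\sum_{j=1}^d(z_j+\N)v_j,\qquad Y_J=\sum_{j\in J}\N v_j.
\]

\begin{lemm}
\label{lem:shift}
There are series $A_J\in\Q[z_1,\dots,z_d][[h]]$, with $A_{[d]}=1$, such that for every good $p$ and every $z\in\Z_{(p)}^d$ we have $A_J(z)\in\Z_{(p)}[[h]]$ and
\begin{equation}
\label{eq:shift}
\bW(Y(z))=\sum_{J\subset[d]}A_J(z)\,\bW(Y_J).
\end{equation}
\end{lemm}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Let $e_i$ be the $i$-th standard basis vector. We have
\[
Y(z)\setminus Y(z+e_i)=y+\sum_{j\neq i}(z'_j+\N)v_j,
\]
where $y$ is orthogonal to the $v_j$ with $j\neq i$. The $z'_j$ are linear forms and $Q(y)$ is a quadratic form in $z$. Their coefficients are $p$-integral for good $p$. By (W1), (W2) and induction,
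\[
\bW(Y(z))-\bW(Y(z+e_i))=\sum_{J\not\ni i}A_{i,J}(z)\,\bW(Y_J),
\]
with $A_{i,J}\in\Q[z][[h]]$ independent of $p$ and $p$-integral on $\Z_{(p)}^d$. Thus~\eqref{eq:shift} holds for $z\in\N^d$ if, for $J\neq[d]$, we put
\[
A_J(z)=-\sum_{i\notin J}\ \sum_{0\leq k<z_i}A_{i,J}(z_1,\dots,z_{i-1},k,0,\dots,0).
\]

Each coefficient of $A_J$ is a polynomial in $z$. It is $p$-integral on $\N^d$, and hence on $\Z_p^d$. In particular, $A_J(z)(\zeta)$ is a $p$-adically continuous function of $z$.
By Lemma~\ref{lem:reg}, each coefficient of $W(Y(z))$ is a polynomial in $z$, and $W_p(Y(z))$ is a polynomial on each residue class modulo $p$. Therefore~\eqref{eq:shift} extends to $\Z_{(p)}^d$ by continuity.
\end{proof}

The operator in the next lemma plays the role of the smoothing in Cassou-Nogu\`es' construction of $p$-adic zeta functions~\cite{CN}.

\begin{lemm}
\label{lem:dil}
The pair $(2^d\sigma-1)\bW(Y_{[d]})$ is a linear combination of the $\bW(Y_J)$ with $J\neq[d]$. The coefficients lie in $\Q[[h]]$, do not depend on $p$, and are $p$-integral for good $p$.
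\end{lemm}

\begin{proof}
The set $Y_{[d]}$ is the disjoint union of the sets $2Y(z)$ with $z\in\{0,\frac12\}^d$. By (W3) and Lemma~\ref{lem:shift},
\[
\bW(Y_{[d]})=2^d\sigma\bW(Y_{[d]})+\sum_{J\neq[d]}\sum_z\sigma(A_J(z))\,\sigma\bW(Y_J).
\]
By induction on $d$, each $\sigma\bW(Y_J)$ with $J\neq[d]$ is a combination of the required kind of the $\bW(Y_{J'})$ with $J'\subset J$.
\end{proof}

Now let $\cP,\cR,\cF,\cA$ be as in \S\ref{sec:dec}. Letting $p$ vary in $\cP$, we regard $\bW(X)$ as an element of the $\cF$-vector space $\Q((h))\times\cA$. Let $\cV_d$ be the span of all $\bW(\N v_1+\dots+\N v_e)$ with $e\leq d$ and linearly independent $v_j\in\Q^n$. Thus $\cV_0=\cF\cdot(1,1)$.
By (W1), (W2) and Lemma~\ref{lem:shift}, $\cV_n$ contains $\bW(X)$ for every lattice cone $X$ in a subspace of $\Q^n$. Let $\cV_d'$ be the image of $\cV_d$ in $\cA$.

\begin{prop}
\label{prop:indep}
(i) The projection $\cV_n\to\Q((h))$ is injective.\quad
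(ii) If $y_0,\dots,y_s\in\cV_n'$ and $\sum_ry_rg^r=0$, then all $y_r$ vanish.
\end{prop}

\begin{proof}
We use the shortest relation argument of difference algebra.

\begin{claim*}
Let $U_0\subset\dots\subset U_n$ be $\cF$-vector spaces stable under a semilinear map $\sigma$, such that $U_d/U_{d-1}$ is spanned by fixed vectors of $2^d\sigma$ for each $d\geq1$. Let $H\neq0$ be a $\sigma$-stable subspace of $U_n$ with $H\cap U_0=0$. Then $H$ contains a nonzero fixed vector of $2^d\sigma$ for some $d\geq1$.
\end{claim*}

To see this, take $d$ minimal with $H\cap U_d\neq0$. Then $d\geq1$, and $H\cap U_d$ embeds in $U_d/U_{d-1}$. Choose a basis of this quotient consisting of fixed vectors of $2^d\sigma$. Take a nonzero $y\in H\cap U_d$ with the fewest nonzero coordinates, and scale it so that one coordinate is $1$. Then $2^d\sigma y-y\in H\cap U_d$ has fewer nonzero coordinates, so it is zero. This proves the claim.

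By Lemma~\ref{lem:dil}, both $U_d=\cV_d$ and $U_d=(\cV_d')^{s+1}$ satisfy its hypothesis. For (i), let $H$ be the kernel of the projection. For (ii), let $H$ be the space of relations, which is $\sigma$-stable because $\sigma g=g$. In both cases $H\cap U_0=0$; for (ii), this is Lemma~\ref{lem:A}~(i). By Lemma~\ref{lem:A}~(ii), $H$ has no nonzero fixed vector of $2^d\sigma$ for $d\geq1$. Hence $H=0$.
\end{proof}

\section{Plane cones and their angles}
\label{sec:plane}
Let $X$ be a lattice cone in a plane, with lattice $\Lambda$ and primitive edge generators $v_1,v_2$. Put
\[
Q(x_1v_1+x_2v_2)=ax_1^2+2bx_1x_2+cx_2^2,\qquad\omega=i\sqrt{ac-b^2},\qquad\alpha=\alpha_X=\frac{b+\omega}{a}.
\]
The argument of $\alpha$ is the angle of the cone. We have $\alpha\in\Q(\sqrt{-\delta})$, where $\delta$ is the squarefree positive integer in the square class of $\det\Lambda$. The set $X$ is a disjoint union of
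\[
\iota=[\Lambda:\Z v_1+\Z v_2]=\sqrt{(ac-b^2)/\det\Lambda}
\]
translates of $\N v_1+\N v_2$.

\begin{prop}
\label{prop:angle}
For each squarefree $\delta>0$ and each prime $p\geq7$ not dividing $\delta$, there is a homomorphism
\[
\chi_\delta\colon\Z_{(p)}[\sqrt{-\delta}]^\times\to\Q_p[[h]]/\Z_p[[h]],
\]
trivial on $\Z_{(p)}^\times$, with the following property. For $X$ as above and large $p$, the class of $W(X)$ is $\sqrt{\delta/\det\Lambda}\cdot\chi_\delta(\alpha_X)$.
\end{prop}

\begin{proof}
We equip $\Q(\sqrt{-\delta})$ with the form $|x|^2$ and put $O=\Z_{(p)}[\sqrt{-\delta}]$. Let $[v,w]$ be the determinant of $v,w$ in the basis $1,\sqrt{-\delta}$. We call $v,w\in O^\times$ \emph{transversal} if $[v,w]$ is a $p$-adic unit. This means that their classes in $(O/pO)^\times/\mathbb F_p^\times$ are distinct, and it implies that $p$ is good for $v,w$.

By Lemma~\ref{lem:shift} and~\eqref{eq:half}, the class of $W(z+\N v+\N w)$ modulo $\Z_p[[h]]$ is then independent of $z\in O$. We define $\lambda(v,w)$ to be $[v,w]$ times this class. It satisfies
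\begin{gather}
\lambda(w,v)=-\lambda(v,w),\qquad\lambda(kv,w)=\lambda(v,w)\quad(k\in\Z_{(p)}^\times),\label{eq:l1}\\
\lambda(u,v)+\lambda(v,w)=\lambda(u,w)\label{eq:l2}
\end{gather}
for pairwise transversal $u,v,w$. Indeed, for a positive integer $k$, the set $\N v+\N w$ is a disjoint union of $k$ translates of $\N kv+\N w$. The case $k=-1$ is (W4). This gives~\eqref{eq:l1}. To prove~\eqref{eq:l2}, we may then rescale $u$ and $w$ so that $v=u+w$, and use
\[
\N u+\N w=(\N u+\N v)\sqcup(w+\N v+\N w).
\]
Moreover, by (W1), rotations preserving $O$ leave $\lambda$ invariant, and reflections preserving $O$ change its sign.

The group $(O/pO)^\times/\mathbb F_p^\times$ has at least six elements. For arbitrary $v,w\in O^\times$, put $\lambda(v,w)=\lambda(v,u)+\lambda(u,w)$ with $u$ transversal to both. Two choices $u,u'$ give the same value, as one sees by applying~\eqref{eq:l2} with an element transversal to $v,w,u,u'$. All the properties above remain true for this extension.

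Let $\beta\in O^\times$. The reflection fixing $\beta v$ sends $v$ to $\beta^2v/|\beta|^2$. Hence $\lambda(v,\beta v)=\lambda(\beta v,\beta^2v)$, and so $2\lambda(v,\beta v)=\lambda(v,\beta^2v)$. Since multiplication by $\beta^2/|\beta|^2$ is a rotation,
\[
\lambda(v,\beta^2v)-\lambda(w,\beta^2w)=\lambda(v,w)-\lambda(\beta^2v,\beta^2w)=0.
\]
As $p$ is odd, $\chi_\delta(\beta)=\lambda(v,\beta v)$ is independent of $v$. By~\eqref{eq:l1} and~\eqref{eq:l2}, it is a homomorphism trivial on $\Z_{(p)}^\times$.

For large $p$, the elements $1$ and $\alpha$ are transversal units and $a\in\Z_{(p)}^\times$. By (W3), the equality $\lambda(\beta,\beta\alpha)=\lambda(1,\alpha)$ says that
\[
\kappa\,\sigma_\kappa W(\N+\N\alpha)\equiv W(\N+\N\alpha)\pmod{\Z_p[[h]]}
\]
for $\kappa=|\beta|^2$. These norms are dense in $\Z_p^\times$ because $p$ is unramified, and the congruence is a closed condition on $\kappa$. So it holds for $\kappa=a$.
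The linear map $v_1\mapsto1$, $v_2\mapsto\alpha$ divides the form by $a$. Therefore
\[
W(X)\equiv\iota\,\sigma_aW(\N+\N\alpha)\equiv\frac{\iota}{a\,[1,\alpha]}\,\chi_\delta(\alpha)=\sqrt{\frac{\delta}{\det\Lambda}}\,\chi_\delta(\alpha).\qedhere
\]
\end{proof}

Next, we construct a functional which detects these classes. For $A=\sum_ja_jt^j/j!\in\Q_p[[h]]$, put
\[
\Res A=\lim_{\nu\to\infty}m\,a_{m-1},\qquad m=(p-1)p^\nu,
\]
when the limit exists in $\Q_p$. Since $d/dt=(1+h)\,d/dh$ preserves $\Z_p[[h]]$, we have
\begin{equation}
\label{eq:res0}
\Res A=0\quad\text{if the coefficients of $A$ as a series in $h$ are bounded.}
\end{equation}
The next formula is an analogue, for a definite form, of Colmez's formula for the residue of the $p$-adic zeta function of a totally real field~\cite{Col}.

\begin{prop}
\label{prop:res}
For large $p$, we have
\[
\Res W(X)=-e_p(\delta)\,\frac{\log_p(\alpha/\overline\alpha)}{4\sqrt{-\det\Lambda}},\qquad e_p(\delta)=\left(1-\frac1p\right)\left(1-\leg{-\delta}\frac1p\right).
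\]
\end{prop}

We will use the Volkenborn integral $\int\phi(u)\,du=\lim_\nu p^{-\nu}\sum_{0\leq u<p^\nu}\phi(u)$ (see~\cite[Chapter 5]{Ro}). It sends $u^k$ to the Bernoulli number $B_k$, so that $\int e^{u\eta}du=\eta/(e^\eta-1)$ coefficientwise. It also satisfies $\int\phi(u)\,du=p^{-1}\sum_{j=0}^{p-1}\int\phi(j+pu)\,du$.

We call a function on $\Z_p^2$ \emph{analytic} if, on each residue disc $\{j+pu\}$, it is a power series in $u$ whose coefficients tend to $0$. Let $\|\phi\|$ be the largest absolute value of these coefficients. This class and this norm are invariant under affine automorphisms of $\Z_p^2$.
Since $pB_k\in\Z_p$, the double integral of an analytic $\phi$ may be taken in either order and has absolute value at most $p^4\|\phi\|$. The integral of a function which is constant on residue discs is its mean value.

\begin{proof}[Proof of Proposition~\ref{prop:res}]
Since $\omega=\iota\sqrt{-\det\Lambda}$, it suffices to show
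\begin{equation}
\label{eq:goal}
\Res W(Y(z))=-e_p(\delta)\frac{\log_p(\alpha/\overline\alpha)}{4\omega}
\end{equation}
for good $p$ and $z\in\Z_{(p)}^2$. Put $x_j=z_j+u_j$ and $x=x_1v_1+x_2v_2$. Then
\[
L(Y(z))=\iint\frac{e^{\xi(x)}}{\xi(v_1)\xi(v_2)}\,du_1du_2.
\]

First, we compute the regular part. Put $y=x_1+bx_2/a$ and $w=v_2-bv_1/a$. Then $w\perp v_1$, $x=yv_1+x_2w$ and $Q(x)=ay^2-\omega^2x_2^2/a$. With $E(\eta)=(e^\eta-1)/\eta$, consider the power series
\[
J=x_2\,\frac{E(\xi(x))-E(x_2\xi(w))}{\xi(v_1)}=x_2y\int_{0\leq s\leq\tau\leq1}e^{\xi(syv_1+\tau x_2w)}\,ds\,d\tau.
\]
A prime will indicate that the roles of $v_1$ and $v_2$ are exchanged. Since $\xi(x)=x_1\xi(v_1)+x_2\xi(v_2)$, we have
\[
\frac{e^{\xi(x)}}{\xi(v_1)\xi(v_2)}=J+J'+\frac{x_2E(x_2\xi(w))}{\xi(v_1)}+\frac{x_1E(x_1\xi(w'))}{\xi(v_2)}+\frac1{\xi(v_1)\xi(v_2)}.
\]
The last three terms are polar, and they remain so after integration in $u$. Thus $L(Y(z))_+=\iint(J+J')\,du_1du_2$. Write $W(Y(z))=\sum_ja_jt^j/j!$. Applying the operator to the homogeneous polynomial $Q^{m-1}$, we obtain
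\begin{equation}
\label{eq:am}
2m\,a_{m-1}=\iint(\phi_m+\phi_m')\,du_1du_2,\qquad\phi_m=x_2\int_0^yQ(\eta v_1+x_2w)^{m-1}d\eta.
\end{equation}

Second, we pass to the limit, using the coordinates $(y,x_2)$ on $\Z_p^2$.

\begin{claim*}
If two analytic functions are odd in $y$ and have the same derivative in $y$, then they have the same integral.
\end{claim*}

Indeed, for fixed $x_2$, their difference is odd in $y$ and constant on residue discs. Its integral in $u_1$ is therefore its mean value, which is $0$.

Let $\varepsilon$ be the indicator function of $Q(x)\in\Z_p^\times$. It is constant on residue discs, and counting the zeros of $Q$ modulo $p$ shows that its mean value is $e_p(\delta)$. We read $\varepsilon/Q$ as $0$ where $\varepsilon=0$.
Take as centers of the residue discs the integer points $(j,k)$ with $|j|,|k|\leq\frac{p-1}2$. On each disc, $Q^{m-1}$ and $\varepsilon/Q$ lie in $\Z_p[[y-j,x_2-k]]$. For $m=(p-1)p^\nu\to\infty$, the former converges to the latter coefficientwise. Since $p^l/l\to0$ as $l\to\infty$, it follows that
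\[
x_2\int_j^yQ^{m-1}d\eta\longrightarrow x_2\int_j^y\frac\varepsilon Q\,d\eta
\]
in the norm $\|\cdot\|$, where the primitives are taken termwise on each disc. Both sides are odd in $y$, because the centers are symmetric. By the claim, the left side has the same integral as $\phi_m$.

Put $\gamma=x_1+\alpha x_2=y+\omega x_2/a$ and $\overline\gamma=x_1+\overline\alpha x_2=y-\omega x_2/a$. Since $\gamma\overline\gamma=Q/a$, these are units where $\varepsilon=1$. The function
\[
\phi=\frac{\varepsilon}{2\omega}\log_p\frac{\overline\gamma}{\gamma}
\]
is analytic and odd in $y$, and $\partial\phi/\partial y=\varepsilon x_2/Q$. Applying the claim again, we find $\iint\phi_m\to\iint\phi$.

In the same way, $\iint\phi_m'\to\iint\phi'$. Here $\alpha'=(b+\omega)/c=1/\overline\alpha$, so $\gamma'=\overline\gamma/\overline\alpha$ and $\overline\gamma{}'=\gamma/\alpha$. Hence
\[
\phi+\phi'=-\frac{\varepsilon}{2\omega}\log_p\frac{\alpha}{\overline\alpha}.
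\]
Substituting this into~\eqref{eq:am} gives~\eqref{eq:goal}.
\end{proof}

\section{Proof of the main theorems I}
\label{sec:I}

\begin{proof}[Proof of Theorem~\ref{Main1}]
Part (i) is Proposition~\ref{prop:face}.

For (ii), the case $r=0$ is Proposition~\ref{prop:vertex}. If $F$ is a facet, then $X_{F,p}$ has the form $(z+\N)v$. So $W(X_{F,p})$ is $p$-integral for large $p$ by Lemma~\ref{lem:shift} and~\eqref{eq:half}. For $F=P$, we have $X_{F,p}=\{0\}$, which gives the formula for $Z^{(n)}$.

For the rest, let $\cP$ be any infinite set of primes contained in one residue class modulo $N$. Then $Z^{(r)}=Z_p^{(r)}$ does not depend on the large prime $p\in\cP$. The numbers $T_p^{(r)}$ define an element $T^{(r)}\in\cA$, and $(Z^{(r)},T^{(r)})\in\cV_n$.

If $Z^{(r)}\in\cR$, then $(Z^{(r)},T^{(r)})-Z^{(r)}\cdot(1,1)$ has first component $0$. By Proposition~\ref{prop:indep}~(i), we obtain $T_p^{(r)}=Z^{(r)}(\zeta)$ for large $p\in\cP$. Letting $\cP$ run through the residue classes proves the first assertion of (iii). The second follows from (i), (ii) and the definition of $Z^{(r)}$, with uniqueness given by Lemma~\ref{lem:A}~(i).

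Finally, suppose that $B_r\in\cR$ and that $S_p(\zeta)=\sum_rB_r(\zeta)g^r$ for large $p\in\cP$. Then $\sum_r(T^{(r)}-B_r)g^r=0$ in $\cA$, where missing terms are taken to be $0$. Proposition~\ref{prop:indep}~(ii) gives
\begin{equation}
\label{eq:TB}
T^{(r)}=B_r\quad\text{in $\cA$, for every $r$}.
\end{equation}
Applying this to the residue classes modulo a suitable multiple of $N$ proves (iv).
\end{proof}

\section{Proof of the main theorems II}
\label{sec:II}
Let $F$ be a face of dimension $n-2$. The plane cone $X_{F,p}$ has angle $\theta_F$, and its lattice $\pi_F\Z^n$ has determinant $\Delta/\Delta_F$. Its invariants $\alpha_F$ and $\delta_F$ from \S\ref{sec:plane} do not depend on $p$. Put
\[
c_F=\vol(F)\sqrt{\delta_F\Delta_F/\Delta}=|F|\sqrt{\delta_F/\Delta}\in\Q,\qquad\Theta_\delta=\sum_{\delta_F=\delta}c_F\theta_F.
\]
Then $\Dehn(P)=\sum_\delta\sqrt{\Delta/\delta}\otimes\Theta_\delta$. The numbers $\sqrt{\Delta/\delta}$ are linearly independent over $\Q$. So $\Dehn(P)=0$ if and only if every $\Theta_\delta$ lies in $\pi\Q$.

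Choose a positive integer $M$ such that all $Mc_F$ are integers, and put
\[
\beta_\delta=\prod_{\delta_F=\delta}\alpha_F^{Mc_F},\qquad u_\delta=\beta_\delta/\overline\beta_\delta=e^{2iM\Theta_\delta}\in\Q(\sqrt{-\delta}).
\]
Thus $\Dehn(P)=0$ if and only if every $u_\delta$ is a root of unity. Note also that $\leg{\Delta_F}=\leg{\Delta\delta_F}$ for large $p$.

\begin{proof}[Proof of Theorem~\ref{Main2}]
(i) Replacing $M$ by a multiple, we may assume that every $u_\delta$ is $1$, so that $\beta_\delta\in\Q^\times$. For large $p$, Proposition~\ref{prop:angle} shows that the class of $MZ_p^{(n-2)}$ modulo $\Z_p[[h]]$ is
\[
\sum_\delta\leg{\Delta\delta}\chi_\delta(\beta_\delta)=0.
\]
Hence $Z_p^{(n-2)}$ is $p$-integral for large $p$.

(ii) For large $p$, Proposition~\ref{prop:res} gives
\begin{equation}
\label{eq:ResZ}
M\Res Z_p^{(n-2)}=-\sum_\delta\leg{\Delta\delta}\frac{e_p(\delta)}{4\sqrt{-\delta}}\,\log_pu_\delta.
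\end{equation}
By assumption, some $u_\delta$ is not a root of unity. The Galois group of $\overline\Q/\Q$ acts on the class of $u_\delta$ in $\overline\Q^\times\otimes\Q$ through the quadratic character of $\Q(\sqrt{-\delta})$. These characters are distinct, so the $u_\delta$ which are not roots of unity are multiplicatively independent. For large $p$ they are $p$-adic units, and therefore their $p$-adic logarithms are linearly independent over $\Q$.

Brumer's theorem~\cite{Bru} states that $p$-adic logarithms of algebraic $p$-adic units which are linearly independent over $\Q$ are linearly independent over $\overline\Q$. All the coefficients in~\eqref{eq:ResZ} are nonzero algebraic numbers, so $\Res Z_p^{(n-2)}\neq0$. By~\eqref{eq:res0}, the coefficients of $Z_p^{(n-2)}$ are unbounded.

(iii) Suppose that the set $\cP$ of primes in question is infinite. After shrinking it, we may assume that it lies in one residue class modulo $N$. Put $Z=Z^{(n-2)}$, $T=T^{(n-2)}$ and $B=B_{n-2}\in\cR$. By~\eqref{eq:TB}, we have $T=B$ in $\cA$.

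The pair $(Z,T)$ is a rational linear combination of pairs $\bW(X)$ of plane cones. By Lemmas~\ref{lem:shift} and~\ref{lem:dil} with $d=2$, together with~\eqref{eq:half}, there is $A\in\cR$ such that
\[
(4\sigma-1)(Z,T)=A\cdot(1,1).
\]
The first component gives $(4\sigma-1)Z=A$. The second gives $(4\sigma-1)B=A$, because $\cR\to\cA$ is injective. The operator $4\sigma-1$ multiplies $t^j$ by $4^{j+1}-1$, so it is injective on $\Q[[h]]$. Hence $Z=B$, and $Z$ is $p$-integral for large $p\in\cP$. This contradicts (ii).
\end{proof}

\section{A further topic}
\label{sec:further}
For a zonotope, the contributions of parallel faces combine into an integral series, so the conjecture holds in every dimension.

\begin{theo}
If $P$ is a Minkowski sum of segments with rational endpoints, then (1)--(4) hold for every $f$.
\end{theo}

\begin{proof}
Let $F$ be a face of $P$ with direction $E$. A generic linear form vanishing on $E$ is maximized on a translate of the sum of those segments which are parallel to $E$. Hence the faces $F'$ with direction $E$ are translates of $F$, and $\pi_F$ maps them bijectively to the vertices of $\pi_FP$.

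The cones $X_{F',p}$ are exactly the vertex cones attached to the polytope $\pi_FP$, the lattice $\pi_F\Z^n$ and the point $\pi_Fx_0$. By Proposition~\ref{prop:vertex}, the series $\sum_{F'}W(X_{F',p})$ is $p$-integral for large $p$. Since $\vol(F')$ and $\Delta_{F'}$ depend only on $E$, summing over $E$ shows that every $Z^{(r)}$ is admissible. The result follows from Theorem~\ref{Main1}~(iii).
\end{proof}

\begin{rem}
For an arbitrary $P$, a decomposition exists once finitely many further sums are allowed besides $g$. Indeed, we may split the cones $X_{F,p}$ into simple cones and apply (W2) and Lemma~\ref{lem:shift} in Theorem~\ref{Main1}~(i). For large $p$, this gives
\[
S_p(\zeta)=\sum_{r,Y}A_p^{(r,Y)}(\zeta)\,W_p(Y)\,g^r,
\]
where the families $A^{(r,Y)}$ are admissible. Here $Y$ runs through a finite set of simple cones with apex $0$, which depends only on $P$ and $Q$.
\end{rem}

\begin{thebibliography}{GPZ}
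\bibitem[BL]{BL} M.~M.~Bardavid and R.~Lawrence, \emph{Quantum Pick's Theorem in two dimensions}, arXiv:2610.15234 (2026).
\bibitem[BV]{BV} N.~Berline and M.~Vergne, \emph{Local Euler--Maclaurin formula for polytopes}, Mosc. Math. J. \textbf{7} (2007), 355--386.
\bibitem[Bri]{Bri} M.~Brion, \emph{Points entiers dans les poly\`edres convexes}, Ann. Sci. \'Ecole Norm. Sup. \textbf{21} (1988), 653--663.
\bibitem[Bru]{Bru} A.~Brumer, \emph{On the units of algebraic number fields}, Mathematika \textbf{14} (1967), 121--124.
\bibitem[CN]{CN} P.~Cassou-Nogu\`es, \emph{Valeurs aux entiers n\'egatifs des fonctions z\^eta et fonctions z\^eta $p$-adiques}, Invent. Math. \textbf{51} (1979), 29--59.
\bibitem[Col]{Col} P.~Colmez, \emph{R\'esidu en $s=1$ des fonctions z\^eta $p$-adiques}, Invent. Math. \textbf{91} (1988), 371--389.
\bibitem[De]{De} M.~Dehn, \emph{Ueber den Rauminhalt}, Math. Ann. \textbf{55} (1901), 465--478.
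\bibitem[GPZ]{GPZ} L.~Guo, S.~Paycha and B.~Zhang, \emph{Algebraic Birkhoff factorization and the Euler--Maclaurin formula on cones}, Duke Math. J. \textbf{166} (2017), 537--571.
\bibitem[LZ]{LZ} R.~Lawrence and D.~Zagier, \emph{Modular forms and quantum invariants of 3-manifolds}, Asian J. Math. \textbf{3} (1999), 93--107.
\bibitem[MRZ]{MRZ} R.-D.~Malikiosis, S.~Robins and Y.~Zhang, \emph{Polyhedral Gauss sums, and polytopes with symmetry}, J. Comput. Geom. \textbf{7} (2016), 149--170.
\bibitem[Oh]{Oh} T.~Ohtsuki, \emph{A polynomial invariant of integral homology 3-spheres}, Math. Proc. Cambridge Philos. Soc. \textbf{117} (1995), 83--112.
\bibitem[Ro]{Ro} A.~M.~Robert, \emph{A course in $p$-adic analysis}, Graduate Texts in Mathematics 198, Springer, 2000.
\bibitem[Sy]{Sy} J.-P.~Sydler, \emph{Conditions n\'ecessaires et suffisantes pour l'\'equivalence des poly\`edres de l'espace euclidien \`a trois dimensions}, Comment. Math. Helv. \textbf{40} (1965), 43--80.
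\end{thebibliography}

\end{document}
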